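# Optimal Mechanisms under Local Privacy

Claude

*Autonomous unpublished manuscript*

**Abstract.** A planner bound by local differential privacy must design both the channel that randomizes the agents' messages and the mechanism that acts on its output. We solve this joint problem for independent one-dimensional valuations, a class that includes public goods, bilateral trade and auctions. For every prior, population size and privacy level $\epsilon$, it is optimal to let each agent name one of at most $3+5e^{\epsilon/3}$ brackets of valuations, to pass the answer through randomized response, and to allocate by posterior virtual surplus. Explicit bounded transfers make honest answers dominant, and a lottery over two such mechanisms solves the revenue-constrained problem. Privacy costs $O(e^{-2\epsilon/3})$ per agent, and both exponents are sharp. For public goods, we find the privacy level at which financing becomes impossible. We also determine the large-population behavior of maximum revenue over all locally private protocols, however interactive.

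## 1 Introduction

Myerson (1981) tells a planner how to act on the agents' valuations. Under local differential privacy the planner sees only randomized signals, so there is an earlier decision to make: which signals to collect.

Moosavi Ramezanzadeh and Awan (2026), henceforth MA, study public-good provision when this decision has already been made. For a fixed channel, they show that the optimal reduced-form rule thresholds a sum of posterior scores, and that the required transfers must solve an integral equation. They rank Laplace against logistic noise under two privacy calibrations. They leave open the comparison of nonadditive channels.

This paper lets the planner choose any $\epsilon$-private channel, any mechanism and any equilibrium. Three questions guide it. What is the best mechanism? How much does privacy cost once that mechanism is used? At what privacy level does a public good become impossible to finance?

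**Our Contributions.**

- **The optimal mechanism is a short multiple-choice question.** Each agent names a bracket containing her valuation, and randomized response is applied to the answer. This is exactly optimal, with dominant strategies and closed-form transfers. The prior need not be regular.

- **Privacy alone limits the length of the question.** At most $3+5e^{\epsilon/3}$ brackets are needed, whatever the priors, the feasible allocations and the number of agents. Three suffice when $\epsilon\le0.48$. The exponent $1/3$ cannot be improved.

- **Additive noise is far from optimal.** The optimal mechanism loses $O(e^{-2\epsilon/3})$ per agent relative to the nonprivate optimum, and this rate is sharp. Laplace and logistic noise can lose order $\epsilon^{-2}$.

- **Financing has an exact privacy threshold.** Suppose the lowest valuation $\underline x$ is negative, and let $\Pi$ be the monopoly profit from one agent. The good can be financed if $e^\epsilon>1+|\underline x|/\Pi$, and cannot be if the inequality is reversed. Repeated questioning improves neither this threshold, nor the exponential rate of revenue above it, nor the square-root constant when $\underline x=0$.

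**Related literature.** McSherry and Talwar (2007) and Huang and Kannan (2012) design private mechanisms with a trusted curator. Pourbabaee and Echenique (2025) treat binary types under a fixed flip channel. Eilat, Eliaz and Mu (2021) measure privacy by changes in beliefs. Azize et al. (2026) optimize local channels for a stopping problem without incentive constraints, where binary reports suffice. Interval partitions also arise in auctions with designed information (Bergemann and Pesendorfer, 2007) and with bounded communication (Blumrosen, Nisan and Segal, 2007).

The closest work on channel design is Ghazi, Nasser, Calmon and Issa (2026), who build on Kairouz, Oh and Viswanath (2016) and Pensia et al. (2025). For binary testing on a finite alphabet, they prove that randomized response on a partition into likelihood-ratio intervals is optimal. That reduction is theirs, and Lemma A.1 is a version of it, proved in the form we need. Their bound on the number of outputs is the alphabet size, which is infinite here. To our knowledge the bound in terms of $\epsilon$ alone is new, as is the solution of the mechanism-design problem. Ravi (2026) shows that partitions can be suboptimal with three or more hypotheses.

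The rate $e^{-2\epsilon/3}$ also governs the staircase noise of Geng and Viswanath (2016). Our counting argument resembles classical cube-root estimates for convex polygons (Rényi and Sulanke, 1963).

The large-economy results are private counterparts of Mailath and Postlewaite (1990). Their proof uses the product form of interactive transcripts (see Joseph et al., 2019), concavification over privacy-constrained posteriors (Kamenica and Gentzkow, 2011; Schmutte and Yoder, 2022), and the product method of McLeish (1974).

**Outline.** Sections 2 and 3 describe the environment and the planner's problem. Section 4 states the results, and Section 5 illustrates them. The appendices contain the proofs.

## 2 Background

### 2.1 Agents and Preferences

There are $n$ agents with independent valuations $X_i\sim F_i$. Each $F_i$ has a continuous positive density $f_i$ on $[\underline x_i,\bar x_i]$. The planner chooses an allocation $q$ from a finite set $\mathcal A\subset[0,1]^n$, possibly at random, and pays a cost $c(q)$. Agent $i$ pays $t_i$ and obtains $q_ix_i-t_i$.

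**Example 2.1.** The public good of MA has $\mathcal A=\{(0,\dots,0),(1,\dots,1)\}$ and $c=0$, with valuations net of cost shares. For $n=2$ it includes bilateral trade, the seller's valuation being minus her cost. A single-item auction has $\mathcal A=\{0,e_1,\dots,e_n\}$.

### 2.2 Privacy Channels

A channel $K$ is *$\epsilon$-private* if
$$K(B\mid r)\le e^\epsilon K(B\mid r')$$
for all inputs $r,r'$ and all measurable sets $B$. Agent $i$ has a privacy level $\epsilon_i\in(0,\infty)$. Write
$$\gamma=e^\epsilon-1,\qquad N(\epsilon)=3+5e^{\epsilon/3}.$$

*Randomized response* on $k$ labels (Warner, 1965) passes on its input with probability $\gamma/(k+\gamma)$. Otherwise it outputs a uniformly random label. It is $\epsilon$-private.

## 3 Setup

### 3.1 The Planner's Problem

A *private mechanism* may begin with a public coin. It gives each agent a message space and an $\epsilon_i$-private channel, both of which may depend on the coin. As in MA, the agent chooses her message and a device adds the noise, independently across agents. The allocation and the integrable transfers depend only on the coin and the signals $Y=(Y_1,\dots,Y_n)$.

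The mechanism comes with a Bayes–Nash equilibrium in which every type has nonnegative expected utility. Its welfare and net revenue are
$$\mathsf W=\mathbb E\Big[\sum_iq_iX_i-c(q)\Big],\qquad \mathsf V=\mathbb E\Big[\sum_it_i-c(q)\Big].$$
The planner maximizes $\mathsf W$ subject to $\mathsf V\ge R$. We also consider the objectives $\kappa\mathsf W+\lambda\mathsf V$ with $\kappa,\lambda\ge0$.

### 3.2 Interim Reduction and Posterior Objects

Let $J_i(x)=x-(1-F_i(x))/f_i(x)$. We use two facts from Myerson (1981).

First, in any equilibrium the interim allocation $Q_i$ is nondecreasing, and
$$\mathbb E t_i=\mathbb E[Q_i(X_i)J_i(X_i)]-U_i(\underline x_i),\tag{1}$$
where $U_i$ is interim utility.

Second, let $\psi_i$ be the ironed version of $\kappa x+\lambda J_i(x)$. It is bounded and nondecreasing, and every bounded nondecreasing $Q$ satisfies
$$\mathbb E\big[Q(X_i)(\kappa X_i+\lambda J_i(X_i))\big]\le\mathbb E[Q(X_i)\psi_i(X_i)].\tag{2}$$
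Equality holds when $Q$ is almost everywhere a function of $\psi_i$.

A strategy followed by an $\epsilon_i$-private channel is an $\epsilon_i$-private channel with input $X_i$. Given such channels, define
$$Z_i=\mathbb E[\psi_i(X_i)\mid Y_i],\qquad \Gamma(z)=\max_{q\in\mathcal A}\Big\{\sum_iq_iz_i-(\kappa+\lambda)c(q)\Big\}.$$
We call $Z_i$ the *posterior score*.

### 3.3 Bracket Mechanisms

A *bracket mechanism* gives agent $i$ cutpoints $\underline x_i=b_0\le b_1\le\dots\le b_k=\bar x_i$, where $k=k_i$. She names one of the $k$ brackets, and randomized response turns her answer into $Y_i$. The allocation rule $q(y)\in\mathcal A$ has $q_i$ nondecreasing in $y_i$.

To define the transfers, fix $y_{-i}$ and put
$$a_j=q_i(j,y_{-i}),\qquad p_j=\sum_{l<j}b_l(a_{l+1}-a_l).$$
Then
$$t_i(y)=p_{y_i}+\frac{\gamma\,\underline x_ia_1+\sum_{l=1}^k(\underline x_ia_l-p_l)}{k+\gamma}.\tag{3}$$
This is the usual threshold payment for the noisy label, plus a term that does not depend on that label.

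## 4 Main Results

### 4.1 The Optimal Mechanism

**Theorem 4.1 (Optimal private mechanisms).**

(i) For all $\kappa,\lambda\ge0$, the maximum of $\kappa\mathsf W+\lambda\mathsf V$ over private mechanisms equals the maximum of $\mathbb E\Gamma(Z)$ over profiles of private channels. It is attained by a bracket mechanism with $k_i\le N(\epsilon_i)$ whose allocation maximizes $\sum_iq_iZ_i-(\kappa+\lambda)c(q)$.

(ii) Every private mechanism is weakly dominated, in both $\mathsf W$ and $\mathsf V$, by a public lottery over two bracket mechanisms with $k_i\le N(\epsilon_i)$. Whenever the planner's problem is feasible, such a lottery solves it.

(iii) In a bracket mechanism, naming one's own bracket is a dominant strategy. It gives nonnegative expected utility for every realization of the other signals. Moreover, $|t_i|\le3\max\{|\underline x_i|,|\bar x_i|\}$.

If $e^{\epsilon_i}\le(1+\sqrt5)/2$, then $N(\epsilon_i)$ may be replaced by $3$.

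*Proof.* Appendix B.1.

The search over channels, message spaces and equilibria thus reduces to a search over a bounded number of cutpoints per agent. No integral equation has to be solved, and the transfers stay bounded as $\epsilon\to0$.

The theorem rests on the following result about a single channel.

**Theorem 4.2 (Optimal channels are short).** Let $\xi$ be an integrable real function of an arbitrary random input $X$, and let $\phi:\mathbb R\to\mathbb R$ be convex. Among all $\epsilon$-private channels,
$$\mathbb E\,\phi\big(\mathbb E[\xi\mid Y]\big)$$
is maximized by randomized response applied to a partition of the values of $\xi$ into at most $N(\epsilon)$ intervals. The channel can be chosen so that $\mathbb E[\xi\mid Y=j]$ is nondecreasing in $j$. If $e^\epsilon\le(1+\sqrt5)/2$, three intervals suffice.

*Proof.* Appendix A.

Each extra bracket makes every answer less likely to survive the noise, so each bracket must justify a fixed cost. The proof shows that convexity leaves room for only $O(e^{\epsilon/3})$ brackets that do.

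**Remark 4.3 (Hypothesis testing).** Let $X\sim P_0$ and $\xi=dP_1/dP_0$. Posterior means then lie in $[e^{-\epsilon},e^\epsilon]$, and the objective is an $f$-divergence between the two output laws. Hence the optimal channel of Ghazi et al. can be chosen with at most $N(\epsilon)$ outputs, however large the alphabet.

The same structure holds when questions may depend on earlier answers.

**Proposition 4.4 (Sequential mechanisms).** Suppose the planner approaches each agent once, choosing the next agent and her private channel after seeing the earlier signals. Then $\kappa\mathsf W+\lambda\mathsf V$ is maximized by randomized response on history-dependent menus of at most $N(\epsilon_i)$ brackets. Honest answers are optimal at every history.

*Proof.* Appendix B.2.

### 4.2 The Price of Privacy

Without privacy, the optimal value is $\mathbb E\Gamma(\psi_1(X_1),\dots,\psi_n(X_n))$. A mechanism's *loss* is its shortfall from this value. Let $\Delta_i=\psi_i(\bar x_i)-\psi_i(\underline x_i)$.

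**Theorem 4.5 (Sharp exponents).** The optimal private mechanism loses at most $3\sum_i\Delta_ie^{-2\epsilon_i/3}$.

For the welfare objective in the public-good problem with two agents, valuations uniform on $[-1,1]$ and a common $\epsilon$, the following also hold.

(i) Every private mechanism loses at least $e^{-2\epsilon/3}/12$.

(ii) Every optimal mechanism uses, for each agent, a channel with at least $e^{\epsilon/3}/12$ outputs.

(iii) Truthful reports with Laplace or logistic noise of scale $2/\epsilon$ lose at least $1/(12(2+\epsilon)^2)$.

*Proof.* Appendix B.3.

### 4.3 Financing a Public Good

Consider the public good with a common prior $F$, with $\bar x>0$, and with a common $\epsilon$. Let $\psi$ be the ironed virtual value. Write $\Lambda(\phi)$ for the maximum in Theorem 4.2 when $\xi=\psi(X)$. Define
$$\sigma_\epsilon^2=\Lambda(z^2),\qquad \rho_\epsilon=\inf_{s\ge0}\Lambda(e^{sz}),\qquad \Pi=\max_pp(1-F(p)).$$

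An *interactive mechanism* runs for any finite number of rounds. In each round an agent, chosen on the basis of the public history, emits a signal. The same agent may be asked many times. Signals have densities with respect to a fixed $\sigma$-finite measure.

We require only that the whole equilibrium transcript be $\epsilon$-private in each valuation, for all values of the coin and of the other valuations. Equilibrium and participation are as in Section 3.1.

Let $R_n$ be the maximum revenue in Theorem 4.1. Let $R_n^{\rm int}\ge R_n$ be the supremum over interactive mechanisms.

**Theorem 4.6 (The privacy–revenue frontier).** For $\underline x<0$, put $\epsilon^*=\log(1+|\underline x|/\Pi)$.

(i) If $\underline x>0$, both $R_n$ and $R_n^{\rm int}$ equal $n\underline x+o(1)$.

(ii) If $\underline x=0$, both equal $(1+o(1))\,\sigma_\epsilon\sqrt{n/2\pi}$.

(iii) If $\underline x<0$ and $\epsilon<\epsilon^*$, then for every $n$, each interactive mechanism that builds with positive probability runs an expected deficit.

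(iv) If $\underline x<0$ and $\epsilon>\epsilon^*$, then $R_n>0$ for every $n$. Moreover, $0<\rho_\epsilon<1$ and
$$\rho_\epsilon^n\,e^{-O(\sqrt n)}\le R_n\le R_n^{\rm int}\le O(\rho_\epsilon^n).$$
In either class, the same bounds hold for the largest probability of provision that avoids an expected deficit.

*Proof.* Appendix C.

MA obtain the linear, square-root and exponential regimes for a fixed channel. Theorem 4.6 gives the best constant and the best exponent over all protocols. A single round of bracket questions attains both.

## 5 Illustrations

Both examples use priors from MA. Rescale the support to $[0,1]$. With truthful reports and Laplace or logistic noise at the $\epsilon$-private scale, each posterior log-density is $\epsilon$-Lipschitz. The posterior mean therefore lies in $[1-h(\epsilon),h(\epsilon)]$, where
$$h(\epsilon)=\frac1{1-e^{-\epsilon}}-\frac1\epsilon$$
is the mean of the density proportional to $e^{\epsilon u}$.

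**When the good can be financed.** Let $X$ be uniform on $[-1/2,3/2]$. Then $\Pi=9/32$ and $\epsilon^*=\log(25/9)\approx1.02$. Under either additive channel, a positive posterior virtual value requires $h(\epsilon)>5/8$, which first holds at $\epsilon\approx1.56$. Between these two levels the additive channels can never finance the good. Asking each agent whether her valuation exceeds $3/4$ finances it with positive probability.

**The break-even margin.** Let $X$ be uniform on $[0,1]$. Two brackets divided at $1/2$ give $\sigma_\epsilon\ge\frac12\tanh(\epsilon/2)$. The additive channels give scores of absolute value at most $2h(\epsilon)-1\le\epsilon/6$. As $\epsilon\to0$, the optimal square-root constant is therefore at least $3/2-o(1)$ times theirs.

## 6 Conclusion

When the channel is part of the design, the optimal locally private mechanism asks a short question, randomizes the answer, and applies Myerson's rule to posterior scores. The privacy level bounds both the length of the question and the loss.

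The results assume pure local privacy and independent one-dimensional types. We do not determine the optimal channel under Gaussian or approximate privacy. For mechanisms that question an agent repeatedly, we obtain the financing threshold and the large-population limits, but not the exact optimum at a fixed $n$.

## Appendix A. The Optimal Channel

Call an affine function a *line*. For a tuple $S=(u_1,\dots,u_k)$ of lines, define
$$v(S)=\frac{\sum_ju_j(\mathbb E\xi)+\gamma\,\mathbb E\max_ju_j(\xi)}{k+\gamma}.$$
If $Y$ is the randomized response to the index of the highest line at $\xi$, then $\mathbb Eu_Y(\xi)=v(S)$.

### A.1 Reduction to Randomized Response

**Lemma A.1.** Let $u_1,\dots,u_m$ be distinct supporting lines of a convex function, and let $Y\in\{1,\dots,m\}$ be the output of an $\epsilon$-private channel $K$. Then $\mathbb Eu_Y(\xi)\le v(S)$ for some tuple $S$ of these lines, with repetitions allowed.

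*Proof.* Order the lines by slope. Consecutive lines cross at nondecreasing points, so $l\mapsto u_l(w)$ is unimodal for every $w$.

Put $\beta_l=\inf_xK(l\mid x)$ and $B=\sum_l\beta_l$. By privacy,
$$K(l\mid x)=\beta_l+\gamma r_l(x),\qquad 0\le r_l(x)\le\beta_l,\qquad \sum_lr_l(x)=\delta:=\frac{1-B}{\gamma}.$$
If $\delta=0$, then $Y$ is independent of $X$ and a single line suffices. Assume $\delta>0$.

Divide $[0,B)$ into consecutive intervals of lengths $\beta_1,\dots,\beta_m$, and let $u^s=u_l$ on the $l$-th interval. For $s\in[0,\delta)$, let $S_s=(u^s,u^{s+\delta},\dots)$, including all superscripts below $B$. Let $k_s$ be its length, so that $\int_0^\delta k_s\,ds=B$.

Fix $x$ and $w$. The sum $\sum_lr_l(x)u_l(w)$ is the integral of $s\mapsto u^s(w)$ against a weight in $[0,1]$ of total mass $\delta$. By unimodality, this integral is at most the integral over some half-open interval of length $\delta$. Such an interval meets each residue class modulo $\delta$ once. Hence
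$$\sum_lr_l(x)u_l(w)\le\int_0^\delta\max_{u\in S_s}u(w)\,ds.$$
Also $\sum_l\beta_lu_l(\mathbb E\xi)=\int_0^\delta\sum_{u\in S_s}u(\mathbb E\xi)\,ds$. Therefore
$$\mathbb Eu_Y(\xi)\le\int_0^\delta(k_s+\gamma)\,v(S_s)\,ds.$$
The weights integrate to $B+\gamma\delta=1$, so some $S_s$ satisfies the claim. ∎

### A.2 Counting the Brackets

Call a tuple *minimal* if every nonempty proper subtuple has a strictly smaller value of $v$. Every tuple contains a minimal subtuple of at least the same value.

**Lemma A.2.** A minimal tuple has distinct slopes and length $k\le N(\epsilon)$. If $\gamma(1+\gamma)\le1$, then $k\le3$.

*Proof.* Assume $k\ge2$.

*Step 1: normalization.* Translate so that $\mathbb E\xi=0$. Let $u_0$ be a member that is highest at $0$, and subtract it from every member. This shifts the values of all subtuples equally. Now
$$u_0=0,\qquad u_j(w)=a_jw-d_j,\qquad d_j\ge0,\qquad g:=\max_ju_j\ge0.$$
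Minimality gives $v(S)>v((u_0))=0$. Rescale the lines so that $v(S)=1$, that is,
$$k+\gamma=\gamma\,\mathbb Eg(\xi)-\sum_jd_j.\tag{A.1}$$

Deleting $u_j$ lowers $\mathbb Eg(\xi)$ by $m_j=\mathbb E\big(u_j(\xi)-\max_{l\ne j}u_l(\xi)\big)_+$. The value after deletion is below $1$, so
$$\gamma m_j>1+d_j.\tag{A.2}$$
In particular, each line is the unique highest one somewhere, and the slopes are distinct.

Number the nonnegative slopes $0=a_0<a_1<\dots<a_r$. Let $u_{j-1}$ and $u_j$ cross at $\tau_j$. Then $0\le\tau_1<\dots<\tau_r$, and we put $\tau_{r+1}=\infty$. For $1\le j\le r$, define
$$\alpha_j=a_j-a_{j-1},\qquad \ell_j=\tau_{j+1}-\tau_j,\qquad A_j=\{\tau_j<\xi\le\tau_{j+1}\}.$$
Treat the negative slopes in the same way after reflecting $w$ to $-w$. Write $j^-$ for the index next to $j$ on the side of $0$.

*Step 2: a common budget.* For $j\ne0$ we have
$$m_j\le\mathbb E[u_j(\xi)-u_{j^-}(\xi);A_j].$$
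Also $\sum_{j\ne0}\mathbb E[u_j(\xi);A_j]=\mathbb Eg(\xi)$. Sum (A.2) over $j\ne0$ and use (A.1) to get
$$\gamma\sum_{j\ne0}\mathbb E[u_{j^-}(\xi);A_j]<1+\gamma.\tag{A.3}$$
Every term is nonnegative, because $u_{j-1}(w)\ge g(\tau_j)\ge0$ for $j\ge1$ and $w\ge\tau_j$, and symmetrically on the other side.

Put $\omega_j=\mathbb E[1+u_{j^-}(\xi);A_j]$. The events $A_j$ are disjoint, so $\gamma\sum_{j\ne0}\omega_j<1+2\gamma<2e^\epsilon$.

For $j\ge1$, the ratio $\alpha_j(w-\tau_j)/(1+u_{j-1}(w))$ increases in $w\ge\tau_j$. Define
$$\eta_j=\frac{\alpha_j\ell_j}{(1+d_j)\big(1+u_{j-1}(\tau_{j+1})\big)},$$
read as a limit when $j=r$. Then $m_j\le(1+d_j)\eta_j\omega_j$, so (A.2) gives $1/\eta_j<\gamma\omega_j$. Summing over both sides,
$$\sum_{j\ne0}\frac1{\eta_j}<2e^\epsilon.\tag{A.4}$$

*Step 3: the $\eta_j$ are small.* Suppose $r\ge1$. The sequence $s_j=a_{j-1}\tau_j$ is nondecreasing and starts at $s_1=0$. Let $j_*\le r$ be the last index with $s_j\le2$.

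For $j<j_*$ we have $\eta_j\le\alpha_j\ell_j$. By Cauchy–Schwarz,
$$\sum_{1\le j<j_*}\sqrt{\eta_j}\le\sqrt{a_{j_*-1}\tau_{j_*}}\le\sqrt2.$$

For $j>j_*$, put $C_j=1+d_j$, $G_j=1+g(\tau_j)$ and $G_j'=1+u_{j-1}(\tau_{j+1})$. Then $G_j'\le G_{j+1}$, where $G_{r+1}=\infty$. The following identities hold:
$$C_j-C_{j-1}=\alpha_j\tau_j,\qquad G_j'-G_j=a_{j-1}\ell_j,\qquad C_{j-1}+G_j=2+s_j.$$
Since $s_j>2$, the last one gives $s_j>\sqrt{C_{j-1}G_j}$. Using $1-y\le2(1-\sqrt y)$, we obtain
$$\eta_j=\frac1{s_j}\Big(1-\frac{C_{j-1}}{C_j}\Big)\Big(1-\frac{G_j}{G_j'}\Big)\le4\big(C_{j-1}^{-1/2}-C_j^{-1/2}\big)\big(G_j^{-1/2}-G_{j+1}^{-1/2}\big).$$
Each factor in parentheses on the right telescopes to a sum of at most $1$. By Cauchy–Schwarz, $\sum_{j>j_*}\sqrt{\eta_j}\le2$.

*Step 4: conclusion.* Discard the index $0$ and the index $j_*$ on each side. At least $k-3$ indices remain, and over them $\sum\sqrt{\eta_j}\le4+2\sqrt2$. Hölder's inequality and (A.4) give
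$$k-3\le\Big(\sum\eta_j^{-1}\Big)^{1/3}\Big(\sum\eta_j^{1/2}\Big)^{2/3}\le(2e^\epsilon)^{1/3}(4+2\sqrt2)^{2/3}<5e^{\epsilon/3}.$$

*Step 5: strong privacy.* Suppose $r\ge2$. Since $d_2\ge\alpha_2\tau_2$, inequality (A.2) for $j=2$ gives $\gamma\,\mathbb E[\xi-\tau_2;A_2]>\tau_2$. On $A_2$ we have $u_1(\xi)\ge a_1(\xi-\tau_2)$, so (A.3) gives $a_1\tau_2<1+\gamma$.

Inequality (A.2) for $j=1$ now yields
$$1<\gamma m_1\le\gamma a_1\tau_2<\gamma(1+\gamma).$$
Thus, if $\gamma(1+\gamma)\le1$, each side has at most one line. ∎

### A.3 Proof of Theorem 4.2

Write $Z=\mathbb E[\xi\mid Y]$. Privacy gives $K(B\mid x)\le e^\epsilon\,\mathbb P(Y\in B)$. Hence $Z$ lies almost surely in the compact interval $I=\{z:|z|\le e^\epsilon\mathbb E|\xi|\}$.

The lines supporting $\phi$ at points of $I$ form a compact set, and $v$ is continuous on tuples of a given length. By Lemma A.2, $v$ therefore attains a maximum $v^*$ over all finite tuples of such lines.

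Fix a channel and $\delta>0$. Choose finitely many of these lines whose maximum is within $\delta$ of $\phi$ on $I$. Replace $Y$ by the index of the highest of them at $Z$. The resulting channel is $\epsilon$-private, so Lemma A.1 gives $\mathbb E\phi(Z)\le v^*+\delta$. Hence $\mathbb E\phi(Z)\le v^*$.

Now take a minimal tuple of value $v^*$, ordered by slope. The regions where its lines are highest are intervals, in the same order. Randomized response on these intervals gives
$$v^*\ge\mathbb E\phi(Z)\ge\mathbb Eu_Y(Z)=v^*,$$
so it is optimal.

Every label has positive probability. Equality therefore forces $u_j$ to support $\phi$ at $z_j=\mathbb E[\xi\mid Y=j]$. The slopes increase strictly, so the $z_j$ are nondecreasing.

Finally, $\gamma(1+\gamma)\le1$ is equivalent to $e^\epsilon\le(1+\sqrt5)/2$. ∎

## Appendix B. Proofs of the Mechanism Results

### B.1 Proof of Theorem 4.1

*Part (iii).* Fix $y_{-i}$. Up to a term independent of $j$, a type $x$ who names bracket $j$ obtains $\gamma/(k+\gamma)$ times
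$$xa_j-p_j=xa_1+\sum_{l<j}(x-b_l)(a_{l+1}-a_l).$$
The increments $a_{l+1}-a_l$ are nonnegative, so this is maximized when $b_{j-1}\le x\le b_j$.

By (3), naming bracket $1$ has expected cost $\underline x_i$ times the expected allocation. This gives every type nonnegative utility and gives the lowest type zero.

Let $M=\max\{|\underline x_i|,|\bar x_i|\}$. Then $|p_j|\le M$, and the fraction in (3) has absolute value at most $2M$.

*Part (i).* Take any private mechanism. By (1), (2) and participation,
$$\kappa\mathsf W+\lambda\mathsf V\le\mathbb E\Big[\sum_iq_i\psi_i(X_i)-(\kappa+\lambda)c(q)\Big].\tag{B.1}$$
Condition on the coin. By independence, the mean of $\psi_i(X_i)$ given all the signals is $Z_i$. So (B.1) is at most $\Gamma^*$, the supremum of $\mathbb E\Gamma(Z)$ over profiles of private channels.

Fix all channels except agent $i$'s. The function $\phi(z)=\mathbb E\Gamma(z,Z_{-i})$ is convex, and $\mathbb E\Gamma(Z)=\mathbb E\phi(Z_i)$. Apply Theorem 4.2 with $\xi=\psi_i(X_i)$. It replaces her channel, without loss, by randomized response on at most $N(\epsilon_i)$ preimages of intervals under $\psi_i$.

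These preimages are brackets, because $\psi_i$ is nondecreasing. The new scores are nondecreasing in the label. They depend only on her own prior and channel, so later replacements preserve this property. Make the replacement for each agent in turn.

It follows that $\Gamma^*$ is the supremum over bracket channels with $k_i\le N(\epsilon_i)$. The cutpoints range over a compact set and the objective is continuous in them, so the supremum is attained. Apply the replacements once more to a maximizer. This gives an optimal profile with ordered scores, in which each bracket is a union of level sets of $\psi_i$.

Let $q(y)$ be the first maximizer of $\sum_iq_iz_i(y_i)-(\kappa+\lambda)c(q)$ in a fixed ordering of $\mathcal A$. If two labels of agent $i$ have equal scores, they give the same allocation. If $z_i<z_i'$, adding the two optimality inequalities gives
$$(z_i'-z_i)(q_i'-q_i)\ge0.$$
Thus $q_i$ is nondecreasing in $y_i$, and (3) defines a bracket mechanism.

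Its lowest types have zero utility, and each $Q_i$ is almost everywhere a function of $\psi_i$. Hence (B.1) holds with equality, and the mechanism attains $\Gamma^*$.

*Part (ii).* Let $P\subset\mathbb R^2$ be the set of pairs $(\mathsf W,\mathsf V)$ generated by bracket mechanisms with $k_i\le N(\epsilon_i)$. There are finitely many allocation rules, and the pair is continuous in the cutpoints. So $P$ is compact, and $\operatorname{conv}P-\mathbb R_+^2$ is closed and convex.

Any pair outside this set is strictly separated from it by nonnegative weights $(\kappa,\lambda)$. By (i), no private mechanism generates such a pair. Every private mechanism is therefore dominated by a Pareto-maximal point of $\operatorname{conv}P$. That point lies on a supporting line, so it is a convex combination of two points of $P$.

Compactness of $\operatorname{conv}P$ gives a solution for every feasible $R$. The three-bracket statement follows by using the last sentence of Theorem 4.2 throughout. ∎

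### B.2 Proof of Proposition 4.4

Let $T$ be the set of agents not yet approached. Define $\Gamma_\varnothing=\Gamma$ and
$$\Gamma_T(z_{-T})=\max_{i\in T}\ \sup_{K_i}\ \mathbb E\,\Gamma_{T\setminus\{i\}}(z_{-T},Z_i).$$
Agents in $T$ still have their priors, and the scores of the others no longer change. By backward induction, $\Gamma_{\{1,\dots,n\}}$ bounds the right side of (B.1).

Each $\Gamma_T$ is convex. By Theorem 4.2, every supremum is attained by at most $N(\epsilon_i)$ brackets with ordered scores $z_j$. This defines a finite tree of questions. Use the same continuation after labels with equal scores.

At a node where $i$ is approached, let $a_j$ be her expected final allocation after label $j$. Holding that continuation fixed gives an affine function of her score with slope $a_j$. This function lies below $\Gamma_{T\setminus\{i\}}$ and touches it at $z_j$. Hence $a_j$ is a subgradient at $z_j$, and $a_j$ is nondecreasing in $j$.

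Charge (3) with these $a_j$. The calculation in part (iii) above makes honesty optimal at the node and leaves the lowest type zero utility.

Whether the node is reached does not depend on $X_i$. So $Q_i$ is almost everywhere a function of $\psi_i$, and (B.1) holds with equality. ∎

### B.3 Proof of Theorem 4.5

*Upper bound.* Start from full information and privatize one agent at a time. At each step the relevant convex function $\phi$ has slopes in $[0,1]$, and $\xi$ lies in an interval $[w_0,w_0+\Delta]$. We may assume $\Delta>0$.

Let $k=\lceil e^{\epsilon/3}\rceil$. The increasing function $(w-w_0)/\Delta+\phi_+'(w)$ takes values in $[0,2]$. Divide the interval into at most $k$ pieces on which this function varies by at most $2/k$. Choose a point $w_j$ in each piece, and let $u_j$ be the supporting line there with slope $\phi_+'(w_j)$. Then
$$\phi(w)-u_j(w)\le\big(\phi_+'(w)-\phi_+'(w_j)\big)(w-w_j).$$
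The right side is at most $\Delta/k^2$ on the $j$-th piece and at most $\Delta$ on the whole interval. Randomized response on these lines therefore loses at most
$$\mathbb E\phi(\xi)-v(S)\le\Delta\big(ke^{-\epsilon}+k^{-2}\big)\le3\Delta e^{-2\epsilon/3}.$$
Sum over the agents and apply Theorem 4.1(i).

*Lower bounds.* In the example, $\mathbb E(z+X_2)_+=(1+z)^2/4$ for $|z|\le1$. Even if $X_2$ is revealed, the loss is therefore at least
$$\tfrac14\,\mathbb E\operatorname{Var}(X_1\mid Y_1).$$
We condition on the coin throughout. We use the fact that a density bounded by $D$ has variance at least $1/(12D^2)$.

(i) Each posterior density on $[-1,1]$ lies between $m$ and $e^\epsilon m$ for some $m>0$. Its variance is at least $2m/3$ and at least $1/(12e^{2\epsilon}m^2)$. Multiplying the square of the first bound by the second shows that the variance is at least $e^{-2\epsilon/3}/3$.

(ii) An estimate taking at most $k$ values has mean squared error at least $1/(3k^2)$ under the uniform law on $[-1,1]$. The loss is then at least $1/(12k^2)$. The optimal loss is at most $12e^{-2\epsilon/3}$, so $k\ge e^{\epsilon/3}/12$.

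(iii) The posterior log-density is $L$-Lipschitz with $L=\epsilon/2$. Its maximum density $D$ satisfies
$$1\ge D\int_0^1e^{-Ls}\,ds\ge\frac D{1+L}.$$
The variance is therefore at least $1/(3(2+\epsilon)^2)$. ∎

## Appendix C. Large Economies

Write $\xi_i=\psi(X_i)$, and let $M$ bound $|\psi|$. We have $\int_p^{\bar x}J\,dF=p(1-F(p))$, and ironing replaces this revenue curve by its concave envelope in quantile space. Hence
$$\mathbb E\xi=\underline x,\qquad \mathbb E\xi_+=\Pi.$$

Fix an interactive mechanism with transcript $H$, including the coin. Put $Z_i=\mathbb E[\xi_i\mid H]$ and $T=\sum_iZ_i$, and let $q$ be the probability of building given $H$. Equations (1) and (2) give
$$\mathsf V\le\mathbb E[qT]\le\mathbb ET_+.\tag{C.1}$$
By Theorem 4.1(i), $R_n$ is the maximum of $\mathbb ET_+$ over profiles of private channels.

### C.1 Posteriors under Interaction

Given the coin, the density of the transcript is a product over rounds. Grouping the factors by speaker writes it as $\prod_ip_i(h,x_i)$. The valuations are therefore independent given $H$, with posteriors $\pi_i$ proportional to $p_i(H,\cdot)\,dF$.

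In the privacy inequality for agent $i$, the other factors cancel. By Fubini's theorem, almost surely $d\pi_i/dF$ lies essentially between $m$ and $e^\epsilon m$ for some $m>0$. Call such posteriors *admissible*.

Conditional independence also gives, for every bounded real or complex function $g$,
$$\mathbb E\prod_i\int g\,d\pi_i=\big(\mathbb Eg(X)\big)^n.\tag{C.2}$$

**Lemma C.1.** For every nonnegative convex $\phi:\mathbb R\to\mathbb R$,
$$\mathbb E\prod_i\phi(Z_i)\le\Lambda(\phi)^n.$$

*Proof.* Suppose first that $\xi$ takes finitely many values. The admissible posteriors on these values form a polytope with the prior in its relative interior.

By Bayes' rule, any finite splitting of the prior into admissible posteriors is generated by an $\epsilon$-private channel. So the concave envelope of $\pi\mapsto\phi(\int\xi\,d\pi)$ on the polytope is at most $\Lambda(\phi)$ at the prior.

A supporting hyperplane there gives a function $g$ with $\mathbb Eg\le\Lambda(\phi)$ and
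$$0\le\phi\Big(\int\xi\,d\pi\Big)\le\int g\,d\pi$$
for every admissible $\pi$. Multiply these inequalities over the agents and apply (C.2).

In general, round $\xi$ to a grid of mesh $\delta$. Every posterior mean moves by at most $\delta$. Let $\delta\to0$ with $n$ fixed, using the uniform continuity of $\phi$ on bounded sets. ∎

### C.2 Proof of Theorem 4.6

*Part (i).* Always building and charging $\underline x$ raises $n\underline x$. By (C.1) and Jensen's inequality, revenue is at most $\mathbb E(\sum_i\xi_i)_+$. This is $n\underline x+o(1)$ by Hoeffding's inequality.

*Part (ii).* For the lower bound, give every agent the channel attaining $\sigma_\epsilon^2$ and apply the central limit theorem. Second moments of $T/\sqrt n$ are bounded, so the expectations of the positive parts converge.

For the upper bound, take any sequence of interactive mechanisms. Put $S=T/\sqrt n$ and $A=n^{-1}\sum_iZ_i^2\le M^2$. Fix $\tau>\sigma_\epsilon$.

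Scores are bounded, so $\Lambda(e^{sz^2})\le1+s\sigma_\epsilon^2+O(s^2)$ as $s\downarrow0$. For a small fixed $s>0$, Lemma C.1 therefore gives
$$\mathbb P(A>\tau^2)\le\big(e^{-s\tau^2}\Lambda(e^{sz^2})\big)^n\to0.$$

Fix $\theta\in\mathbb R$ and apply (C.2) to $g=1+\mathrm i\theta\psi/\sqrt n$, which has mean $1$. This gives $\mathbb E\prod_j(1+\mathrm i\theta Z_j/\sqrt n)=1$. Expanding the logarithm of each factor,
$$\mathbb E\exp\big(\mathrm i\theta S+\theta^2A/2\big)\to1.$$

Let $G$ be an independent standard normal variable, and put $S'=S+G\sqrt{(\tau^2-A)_+}$. The last two limits imply
$$\mathbb Ee^{\mathrm i\theta S'}=\mathbb E\exp\big(\mathrm i\theta S-\theta^2(\tau^2-A)_+/2\big)\to e^{-\theta^2\tau^2/2}.$$
So $S'$ converges in law to $\mathcal N(0,\tau^2)$. Its second moments are bounded, because $\mathbb ES^2\le\operatorname{Var}\xi$. By Jensen's inequality,
$$\mathbb ES_+\le\mathbb ES_+'\to\frac\tau{\sqrt{2\pi}}.$$
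Let $\tau\downarrow\sigma_\epsilon$ and use (C.1).

*Part (iii).* An admissible posterior has $m\ge e^{-\epsilon}$ and satisfies
$$Z_i\le m\big(e^\epsilon\,\mathbb E\xi_+-\mathbb E\xi_-\big)=m(\gamma\Pi+\underline x).$$
If $\epsilon<\epsilon^*$, this is bounded above by a negative constant. By (C.1), $\mathsf V<0$ whenever $\mathbb Eq>0$.

*Part (iv).* Apply binary randomized response to the event $\{\xi>0\}$. The score after the high label is
$$\frac{\underline x+\gamma\Pi}{1+\gamma\,\mathbb P(\xi>0)}>0.$$
All agents receive this label with positive probability, so $R_n>0$.

The same channel shows that the convex function $L(s)=\Lambda(e^{sz})$ tends to infinity as $s\to\infty$. Also $L(s)=1+s\underline x+O(s^2)$ near $0$, and $L(s)\ge e^{s\underline x}$. Hence $L$ attains its minimum $\rho_\epsilon\in(0,1)$ at some $s>0$. Fix this $s$.

Since $T_+\le e^{sT}/s$, Lemma C.1 and (C.1) give $R_n^{\rm int}\le\rho_\epsilon^n/s$. If there is no expected deficit, then $\mathbb E[qT]\ge0$, and so
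$$\mathbb Eq\le\mathbb E[q(1+T)]\le\mathbb E(1+T)_+\le e^s\rho_\epsilon^n/s.$$

For the lower bound, Theorem 4.2 expresses $L$ as a maximum of moment generating functions over the compact family of bracket channels with at most $N(\epsilon)$ labels. These functions and their derivatives are jointly continuous in the argument and the cutpoints. By Danskin's (1967) theorem, the left and right derivatives of $L$ at $s$ are therefore the smallest and largest derivatives among the maximizers.

As $s$ minimizes $L$, one maximizer has derivative at most $0$ and one has derivative at least $0$. Choose between these two channels at random, and include the choice in the signal. For a suitable mixing probability, this gives an $\epsilon$-private channel with
$$\mathbb Ee^{sZ}=\rho_\epsilon,\qquad \mathbb E[Ze^{sZ}]=0.$$

Give this channel to every agent. Let $\mathbb P^*$ be the law obtained by tilting each score by $e^{sZ}/\rho_\epsilon$. Under $\mathbb P^*$ the scores are independent and identically distributed with mean zero. They are nondegenerate, since their original mean is negative. Then
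$$R_n\ge\mathbb ET_+=\rho_\epsilon^n\,\mathbb E^*[T_+e^{-sT}]\ge\rho_\epsilon^n\,e^{-2s\sqrt n}\,\mathbb P^*\big(\sqrt n\le T\le2\sqrt n\big).$$
The last probability has a positive limit by the central limit theorem.

Finally, by (C.1), the revenue-maximizing mechanism builds with probability at least $R_n/(nM)$. This gives the lower bound on the probability of provision. ∎
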